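\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{\bf\Large Regular growth of all entire solutions to linear differential equations with exponential polynomial coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ be a transcendental entire solution of
\[
 A_nf^{(n)}+\cdots+A_1f'+A_0f=0,
\]
where the $A_k$ are exponential polynomials. X.-Y. Li proved that $f$ has
completely regular growth if its order is finite. We remove the growth
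hypothesis: either $f$ has finite order, or
\[
 \log\log M(r,f)=cr^d+O(r^{d-1}+\log r),
\]
where $d$ is a positive integer and $(d,c)$ belongs to a finite set read off
from the equation. The error term is best possible. In particular, the
hyper-order is always an integer, and every subnormal solution has finite order.
In the finite order case we obtain completely regular growth with a power-saving
error, uniform asymptotics in sectors, and the bound $O(\log r)$ for the number
of zeros outside thin neighbourhoods of finitely many rays.

\bigskip
\noindent\textbf{Keywords:} Linear differential equations, exponential
polynomials, hyper-order, completely regular growth, Wiman--Valiron theory.

\medskip
\noindent\textbf{2020 MSC:} Primary 34M10; Secondary 30D15, 34M30.
\end{abstract}

\section{Introduction}

A finite sum $\sum P_je^{Q_j}$ with polynomials $P_j,Q_j$ is called an
\emph{exponential polynomial}, and an \emph{exponential sum} if every $Q_j$ has
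degree at most one. We study the entire solutions of
\begin{equation}\label{eq.main}
 A_nf^{(n)}+\cdots+A_1f'+A_0f=0,\qquad A_n\not\equiv0,
\end{equation}
whose coefficients are exponential polynomials. If $A_n=1$, all solutions are
entire. Background can be found in the survey \cite{HITW}.

Write $M(r,f)$ for the maximum modulus, and $T(r,f)$, $N(r,1/f)$ for the usual
Nevanlinna functions. An entire function of order $\rho\in(0,\infty)$ and finite
nonzero type has the indicator
$h_f(\theta)=\limsup_{r\to\infty}r^{-\rho}\log|f(re^{i\theta})|$.
It has \emph{completely regular growth} (\textit{c.r.g.}) if
\[
 \log|f(re^{i\theta})|=h_f(\theta)r^\rho+o(r^\rho)
\]
uniformly outside a union of discs, where the radii of the discs centred in
$|z|\le r$ have sum $o(r)$.

For polynomial coefficients, all transcendental entire solutions have
\textit{c.r.g.}, by results of Petrenko \cite{Petrenko} and Steinmetz
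\cite{Stein}. Gol'dberg and Ostrovski\u{\i} asked whether finite order solutions
inherit \textit{c.r.g.}\ from the coefficients in general. Bergweiler
\cite{Berg} showed that they need not. For exponential polynomials the question
is Problem~5 of \cite{HITW}, and it was settled by Li.

\bigskip
\noindent\textbf{Theorem A} (\cite[Theorem 1.1 and Section 3.2]{Li}).
\emph{A transcendental entire solution of \eqref{eq.main} whose order is finite
has positive rational order, finite nonzero type and \textit{c.r.g.}}

\bigskip
The rationality of the order goes back to Droletz; see \cite[Section 1]{Li}.
Solutions of finite order are exceptional, however. If $A_n=1$ and some
coefficient is transcendental, they form a proper subspace. The results we know
on the remaining solutions concern special equations or generic solutions.
For periodic coefficients, \emph{subnormal} solutions, those with
$\log T(r,f)=o(r)$, have been studied since Wittich \cite{Wittich}. For several
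periodic families the other solutions have hyper-order one; see
\cite{ChenShon,LiYang}. For exponential sum coefficients with $A_n=1$ and
$A_{n-1}=0$, Li \cite{Li2} recently found the asymptotic number of zeros of each
solution whose initial vector avoids a pluripolar cone. This leaves the
following question.

\bigskip
\noindent\emph{Does every entire solution of \eqref{eq.main} grow regularly, and
which rates of growth can occur?}

\bigskip
We answer it with no assumption on the solution.

\begin{theorem}\label{thm.intro}
Every transcendental entire solution $f$ of \eqref{eq.main} satisfies exactly
one of the following.
\begin{enumerate}
\item[(a)] It has positive rational order $\rho$, finite nonzero type and
\textit{c.r.g.}, and
\begin{equation}\label{eq.L1}
 \int_0^{2\pi}\bigl|\log|f(re^{i\theta})|-h_f(\theta)r^\rho\bigr|\,d\theta
 =O\bigl(r^{\rho-1/p}\log^2r\bigr),
\end{equation}
where $p\in\N$ depends only on the equation.
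\item[(b)] There are $d\in\N$ and $c>0$, from a finite set depending only on the
equation, such that
\begin{equation}\label{eq.infinite}
 \log\log M(r,f)=cr^d+O(r^{d-1}+\log r).
\end{equation}
The same formula holds for $\log T(r,f)$.
\end{enumerate}
Both estimates hold as $r\to\infty$, with no exceptional set of radii.
\end{theorem}

Thus the hyper-order $\limsup\log\log T(r,f)/\log r$ is a limit and an integer.
In Theorem A, finite order can be replaced by
$\liminf r^{-1}\log\log M(r,f)=0$. The error in \eqref{eq.infinite} is optimal
for every $d$. What is new in (a) is the estimate \eqref{eq.L1}, together with
the uniform asymptotics and the zero bound of Theorem \ref{thm.finite}.

\bigskip
\noindent\textit{Outline of the proof.}
Let $\nu(r)$ be the derivative of $\log M(r,f)$ with respect to $\log r$.
We compare $\log\nu$ with smooth increasing functions $\varphi$. If $\log\nu$
passes from above $\varphi$ to below it, then a radial function touches
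$\log|f|$ from above at some point $z_*$. At nearby points two terms of the
equation must balance. Hence $\varphi(|z_*|)$ is close to $\Re H(z_*)$, where
$H$ is one of finitely many polynomials, and the degree of $H$ is limited by the
growth of $\varphi$. This produces the gaps between integer hyper-orders.
A second-order argument shows that, away from finitely many rays, $\varphi'$ is
essentially at least $|H'(z_*)|$. So $\log\nu$ cannot linger between two
consecutive admissible rates, and (b) follows.

For (a) we follow \cite{Li} in passing to the dominant coefficient equation and
using Wasow's theorem. A touching argument replaces the logarithmic derivative
estimates on almost every ray by a bound at every point. This makes the
asymptotics uniform.

The behaviour of $f$ at a touching point is the idea behind Macintyre's form of
Wiman--Valiron theory \cite{Mac}; see also \cite{BRS}. Our comparison functions
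play the role of P\'olya peaks, and the perturbation of a test function is
borrowed from the theory of viscosity solutions \cite{CIL}.

\bigskip
Section \ref{sec.lemmas} contains the auxiliary results. Section
\ref{sec.results} gives the precise statements, with examples and corollaries.
They are proved in Section \ref{sec.proofs}. Section \ref{sec.final} records
some extensions and what remains open.

\section{Basic concepts and lemmas}\label{sec.lemmas}

We write $D(z,\varrho)$ for the closed disc with centre $z$ and radius
$\varrho$. For a real function $U$, put $2\partial U=U_x-iU_y$, so that
$dU=\Re(2\partial U\,dz)$.

\subsection{Three known results}

\begin{lemma}[{Levin \cite[Chapter III, Section 1]{Levin}}]\label{lem.levin}
Let $f$ be entire, of order $\rho>0$ and finite nonzero type. Suppose that for a
dense set of $\theta$, the function $r^{-\rho}\log|f(re^{i\theta})|$ has a
finite limit as $r\to\infty$ outside a set of linear density zero. Then $f$ has
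\textit{c.r.g.}
\end{lemma}

\begin{lemma}[{Edrei and Fuchs \cite[Lemma III]{EF}}]\label{lem.EF}
If $g$ is meromorphic in $\C$, $r>1$, and $I\subset[0,2\pi]$ has measure
$\delta>0$, then
\[
 \int_I\log^+|g(re^{i\theta})|\,d\theta
 \le C\,T(2r,g)\,\delta\bigl(1+\log^+(1/\delta)\bigr),
\]
where $C$ is an absolute constant.
\end{lemma}

The next statement is \cite[Theorem 19.1]{Wasow}. The bounds for $\mathsf T$ are
derived in \cite[Lemma 2.3]{Li}.

\begin{lemma}[Wasow]\label{lem.wasow}
For a system $\mathbf x'=\mathsf A\mathbf x$ with rational $\mathsf A$, there
are $p\in\N$ and finitely many polynomials in $z^{1/p}$ without constant term
such that the following holds. Every direction is interior to a sector in which,
for large $|z|$, the system has a fundamental matrix $\mathsf Te^{\mathsf Q}$.
The matrix $\mathsf Q$ is diagonal, and its entries are branches of these
polynomials. Moreover $\mathsf T=\mathsf H(z)z^{\mathsf G}$, where $\mathsf G$
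is constant and $\mathsf H$ is holomorphic with an asymptotic expansion in
descending powers of $z^{1/p}$. Both $\mathsf T$ and $\mathsf T^{-1}$ are
bounded by a power of $|z|$.
\end{lemma}

\subsection{Local estimates for derivatives}

The constants in the next two lemmas depend only on $n$, and $0\le k\le n$.

\begin{lemma}\label{lem.touch}
Let $g\not\equiv0$ be holomorphic and $U$ real and $C^2$ on $D(z,\varrho)$, with
Hessian of norm at most $2\varrho^{-2}$. Suppose that $\log|g|-U$ attains its
maximum over the disc at $z$, and that $w=2\partial U(z)$ satisfies
$|w|\varrho\ge1$. Then
\[
 \frac{g^{(k)}(z)}{g(z)}=w^k\Bigl(1+O\Bigl(\frac1{|w|\varrho}\Bigr)\Bigr).
\]
\end{lemma}
\begin{proof}
By Taylor's formula, $g(\zeta)e^{-w(\zeta-z)}/g(z)$ has modulus at most $e$ on
the disc. Its $j$th derivative at $z$ is therefore $O(\varrho^{-j})$. Now use
Leibniz's rule.
\end{proof}

\begin{lemma}\label{lem.logder}
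Let $g$ be holomorphic on $D(z,4\varrho)$, with $g(z)\ne0$ and
$|g|\le e^N|g(z)|$, where $N\ge1$. Then $|g^{(k)}/g|\le(CN/\varrho)^k$ on a
subset of $D(z,\varrho)$ having at least three quarters of its area.
\end{lemma}
\begin{proof}
We may take $z=0$, $\varrho=1$ and $g(0)=1$. By Jensen's formula, $g$ has $O(N)$
zeros $a_j$ in $D(0,3)$, and the mean of $|\log|g||$ on $|\zeta|=3$ is at most
$2N$. Put $\Sigma(\zeta)=\sum|\zeta-a_j|^{-1}$. Differentiating the
Poisson--Jensen formula gives
\[
 |(g'/g)^{(k-1)}|\le C\Bigl(N+\sum|\zeta-a_j|^{-k}\Bigr)\le C(N+\Sigma)^k,
 \qquad |\zeta|\le1,\ k\ge1.
\]
Hence $|g^{(k)}/g|\le C(N+\Sigma)^k$. The area integral of $\Sigma$ over the
unit disc is $O(N)$, and Chebyshev's inequality completes the proof.
\end{proof}

\subsection{Lower bounds for exponential polynomials}

\begin{lemma}\label{lem.mean}
Let $A=\sum_{j=1}^lP_je^{Q_j}$, where the $P_j$ are nonzero polynomials and the
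$Q_j$ are distinct polynomials of degree at most $s$ with $Q_j(0)=0$. Put
$a=\max_j\Re Q_j$. If $r=|z|$ is large and $r^{-s-2}\le\varrho\le r/2$, then the
area mean of $|\log|A|-a|$ over $D(z,\varrho)$ is $O(\log r)$.
\end{lemma}
\begin{proof}
Clearly $\log|A|\le a+O(\log r)$. The functions $P_je^{Q_j}$ are linearly
independent, so their Wronskian is a nonzero polynomial times $\exp\sum Q_j$.
By Cramer's rule, each $e^{Q_j}$ is a linear combination of
$A,\ldots,A^{(l-1)}$ with rational coefficients.

Put $\delta=r^{-s-2}$ and let $\zeta\in D(z,\varrho)$. Cauchy's estimates now
give $\zeta'\in D(\zeta,\delta)$ with $\log|A(\zeta')|\ge a(\zeta)-C\log r$.
On $D(\zeta,3\delta)$ the function $a$ varies by $o(1)$. Thus
$a(\zeta)+C\log r-\log|A|$ is nonnegative and superharmonic there, if $C$ is
large. Its mean over $D(\zeta',2\delta)\supset D(\zeta,\delta)$ is at most its
value at $\zeta'$, which is $O(\log r)$. Finally, cover $D(z,\varrho)$ by
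$O(\varrho^2/\delta^2)$ discs $D(\zeta,\delta)$.
\end{proof}

\begin{lemma}\label{lem.sum}
Let $B\not\equiv0$ be an exponential sum, and let $\Delta(z)$ be the minimum of
$1$ and the distance from $z$ to the zeros of $B$. There is $C$ such that
\[
 \Bigl|\frac{B'(z)}{B(z)}\Bigr|\le\frac C{\Delta(z)},\qquad
 |B(z)|\ge\frac{\Delta(z)^C}C\max_{D(z,1)}|B|,\qquad z\in\C.
\]
Also, $B$ has $O(r)$ zeros in $|z|\le r$.
\end{lemma}
\begin{proof}
Let $m$ be the maximum of $|B|$ on $D(z,1)$. The translates of $B$ span a
finite-dimensional space, on which all norms are equivalent. Hence $|B|\le Cm$
on $D(z,8)$. By Jensen's formula, the number of zeros $a_j$ in $D(z,2)$ is
bounded. Write $B(\zeta)=g(\zeta)\prod(\zeta-a_j)$. Then $|g|\le Cm$ on
$D(z,8)$, and $|g|\ge m/C$ somewhere in $D(z,1)$. Harnack's inequality gives
$\log|g|=\log m+O(1)$ on $D(z,1)$, and both estimates follow. The last assertion
holds because $B$ has exponential type.
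\end{proof}

\section{Slopes, critical rays and growth}\label{sec.results}

\subsection{Solutions of infinite order}

Write \eqref{eq.main} in the normal form
\begin{equation}\label{eq.normal}
 \sum_{(k,Q)\in\mathcal S}P_{k,Q}(z)e^{Q(z)}f^{(k)}=0,
\end{equation}
where $\mathcal S$ is finite, the $P_{k,Q}$ are nonzero polynomials, and
$Q(0)=0$. Fix an integer $s\ge1$ with $\deg Q\le s$ for all these exponents.
The zero polynomial is given degree $0$. We use the following data.

\begin{enumerate}
\item \textit{Slopes.} Let
\[
 \mathcal H=\Bigl\{\frac{Q-\tilde Q}{\tilde k-k}:
 (k,Q),(\tilde k,\tilde Q)\in\mathcal S,\ k<\tilde k\Bigr\}.
\]
\item \textit{Critical directions.} Let $\mathcal R$ consist of the nonzero
polynomials $(Q+kH)-(\tilde Q+\tilde kH)$, where
$(k,Q),(\tilde k,\tilde Q)\in\mathcal S$ and $H\in\mathcal H\cup\{0\}$.
Let $\Theta$ be the finite set of directions in which the leading term of some
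$R\in\mathcal R$ is purely imaginary. Put $\kappa(z)=|z|\dist(\arg z,\Theta)$.
Comparing the leading term with the others gives
\begin{equation}\label{eq.kappa}
 |\Re R(z)|\ge\bigl(C^{-1}\kappa(z)-C\bigr)|z|^{\deg R-1},
 \qquad R\in\mathcal R,\ |z|\ge1.
\end{equation}
\item \textit{Admissible rates.} For $d\ge1$, let $\mathcal C_d$ be the set of
positive numbers of the form
\[
 |\alpha|\quad\text{or}\quad\Re(\alpha e^{id\theta}),
\]
where $\alpha z^d$ is the leading term of some $H\in\mathcal H$ and
$\theta\in\Theta$.
\end{enumerate}

\begin{theorem}\label{thm.infinite}
If $f$ is an entire solution of \eqref{eq.main} of infinite order, there are
$d\in\{1,\ldots,s\}$ and $c\in\mathcal C_d$ such that $\log\log M(r,f)$ and
$\log T(r,f)$ are both $cr^d+O(r^{d-1}+\log r)$.
\end{theorem}

\begin{example}
For a polynomial $H$, the function $\exp(e^H)$ solves $f'=H'e^Hf$. The choice
$H=z^d+z^{d-1}$ gives $\log\log M(r,f)=r^d+r^{d-1}$. The solution $\exp(ze^z)$
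of $f'=(z+1)e^zf$ has $\log\log M(r,f)=r+\log r$. Hence neither part of the
error term can be reduced.
\end{example}

\subsection{Solutions of finite order}

As in \cite{Li}, we call $\sum_kP_{k,Q}y^{(k)}=0$ the \emph{coefficient
equation} at the exponent $Q$. Apply Lemma \ref{lem.wasow} to the companion
systems of the coefficient equations of positive order, with a common $p$
(take $p=1$ if there are none). Choose a finite nonempty set
$\Theta'\supset\Theta$ with two properties. First, it contains every direction
in which a nonzero difference of diagonal entries of some $\mathsf Q$ has purely
imaginary leading term. Second, the closed sector between two consecutive
directions of $\Theta'$ is interior to one of the sectors of Lemma
\ref{lem.wasow}, for each coefficient equation.

For a sector $S=\{\theta_1<\arg z<\theta_2\}$ between consecutive directions of
$\Theta'$, put
\[
 S_\Lambda=\bigl\{re^{i\theta}:\ r\ge r_0,\
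 \theta_1+\Lambda r^{-1/p}\log r\le\theta\le\theta_2-\Lambda r^{-1/p}\log r\bigr\},
\]
where $r_0$ is sufficiently large, depending on $\Lambda$ and the solution.

\begin{theorem}\label{thm.finite}
Let $f$ be a transcendental entire solution of \eqref{eq.main} of finite order.
For each sector $S$ there are $\Lambda>0$ and a polynomial $q_S$ in $z^{1/p}$,
from a finite list determined by the coefficient equations, such that:
\begin{enumerate}
\item[(i)] $\log|f(z)|=\Re q_S(z)+O(\log|z|)$ uniformly in $S_\Lambda$, outside
discs of radius $1$ of which a bounded number meet each annulus
$r\le|z|\le2r$;
\item[(ii)] $f$ has $O(\log r)$ zeros in $S_\Lambda\cap\{|z|\le r\}$, counted
with multiplicity.
\end{enumerate}
Moreover, statement (a) of Theorem \ref{thm.intro} holds.
\end{theorem}

This extends Steinmetz's asymptotic formula for rational coefficients
\cite[Theorem 1]{Stein} to \eqref{eq.main}. In \cite{Li}, the formula in (i) is
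obtained on almost every ray, without uniformity, and the bound for the zeros
away from finitely many rays is $o(r^\rho)$. By \eqref{eq.L1} and Jensen's
formula,
\[
 N(r,1/f)=\frac{r^\rho}{2\pi}\int_0^{2\pi}h_f(\theta)\,d\theta
 +O(r^{\rho-1/p}\log^2r),
\]
and the same holds for $T(r,f)$ with $h_f^+$ in place of $h_f$.
Theorems \ref{thm.infinite} and \ref{thm.finite} together give Theorem
\ref{thm.intro}.

\subsection{Subnormal solutions and zeros}

\begin{corollary}\label{cor.subnormal}
Let $f$ be a transcendental entire solution of \eqref{eq.main}, and put
$\ell=\liminf_{r\to\infty}r^{-1}\log\log M(r,f)$. If $\ell$ is finite and
$\ell\notin\mathcal C_1$, then $f$ has finite order and \textit{c.r.g.}
If all $A_k$ lie in $\C[z,e^z,e^{-z}]$, it suffices that $\ell<1/n$, and the
constant $1/n$ is sharp.
\end{corollary}

\begin{corollary}\label{cor.zeros}
Let $A$ be an exponential polynomial, and let $g$ be the product of two linearly
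independent solutions of $f''+Af=0$. Then either $g$ has finite order, or there
are $d\in\N$ and $c>0$ with
\[
 \log N(r,1/g)=cr^d+O(r^{d-1}+\log r).
\]
\end{corollary}

\section{Proofs}\label{sec.proofs}

Throughout, $f$ is a transcendental entire solution of \eqref{eq.main}.

\subsection{Contact radii}

Let $\nu(r)$ be the right derivative of $\log M(r,f)$ with respect to $\log r$.
By the three circles theorem it is nondecreasing, and it tends to infinity. Put
\[
 L(r)=\log\nu(r),\qquad E_d(r)=r^{d-1}+\log r.
\]

A \emph{gauge of degree} $\sigma\in[\frac12,s+\frac12]$ is a real $C^2$ function
$\varphi_0$ on a half-line such that $r^{1-\sigma}\varphi_0'(r)$ has a finite
positive limit and $\varphi_0''(r)=O(r^{\sigma-2})$. We consider the functions
$\varphi=\varphi_0+\gamma$, where $\gamma$ is any real constant.
In the lemmas of this subsection, the constants $C$ and those in the $O$-terms
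do not depend on $\varphi$. The meaning of ``$r$ is large'' may depend on
$\varphi_0$, but never on $\gamma$.

Let $V(r)=\int^re^{\varphi(t)}\,dt/t$ and $W(z)=V(|z|)$. We call $r$ a
\emph{contact radius} for $\varphi$ if
\[
 \log M(t,f)-V(t)\le\log M(r,f)-V(r)\qquad\text{for }|t-r|\le\frac1{2\varphi'(r)}.
\]
For such an $r$, choose $z_*$ with $|z_*|=r$ and $|f(z_*)|=M(r,f)$, and put
\[
 w_*=2\partial W(z_*)=e^{\varphi(r)}/z_*,\qquad \omega=|w_*|.
\]
Then $\log|f|-W$ attains its maximum over $D(z_*,1/(2\varphi'(r)))$ at $z_*$.
The Hessian of $W$ at $z_*$ has eigenvalues $\omega(\varphi'(r)-1/r)$ and
$\omega/r$. For large $r$, both lie in $(0,\omega\varphi'(r)]$. On the disc just
mentioned, the Hessian has norm at most $2\omega\varphi'(r)$, and the third
derivatives of $W$ are $O(\omega\varphi'(r)^2)$.

\begin{lemma}\label{lem.cross}
Let $a$ be large and $b>a$. If $L(a)\ge\varphi(a)+1$ and $L(b)\le\varphi(b)-1$,
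then $(a,b)$ contains a contact radius for $\varphi$.
\end{lemma}
\begin{proof}
The function $\log M(t,f)-V(t)$ has right derivative
$(e^{L(t)}-e^{\varphi(t)})/t$, and $L$ is nondecreasing. So on $[a,b]$ it
increases strictly while $\varphi(t)<\varphi(a)+1$, and decreases strictly once
$\varphi(t)>\varphi(b)-1$. A point $r$ at which it attains its maximum on
$[a,b]$ therefore satisfies $\varphi(a)+1\le\varphi(r)\le\varphi(b)-1$.
Since $\varphi'(t)=(1+o(1))\varphi'(r)$ for $|t-r|\le1/\varphi'(r)$, the
interval $|t-r|\le1/(2\varphi'(r))$ lies in $(a,b)$.
\end{proof}

\begin{lemma}\label{lem.first}
Let $d\in\{0,\ldots,s\}$, and let $\varphi_0$ have degree at most $d+\frac12$.
If $r$ is a large contact radius with $\varphi(r)\ge(s+2)\log r$, then there is
$H\in\mathcal H$ with $\deg H\le d$ and
\begin{equation}\label{eq.first}
 |\varphi(r)-\Re H(z_*)|\le C_1\log r.
\end{equation}
Here $C_1$ depends only on the equation.
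\end{lemma}
\begin{proof}
Put $\varrho=r^{1/4-d}$, so that $\varrho\varphi'(r)\to0$ and
$\varrho\omega\to\infty$. On $D(z_*,4\varrho)$, the function
$g(z)=f(z)e^{-w_*(z-z_*)}$ satisfies $|g|\le e^N|g(z_*)|$ with
\[
 N=1+16\,\omega\varphi'(r)\varrho^2=o(\omega\varrho).
\]
By Lemma \ref{lem.logder} and Leibniz's rule,
\begin{equation}\label{eq.good1}
 f^{(k)}/f=w_*^k(1+o(1)),\qquad 0\le k\le n,
\end{equation}
on at least three quarters of $D(z_*,\varrho)$. Put
$a_k=\max\{\Re Q:(k,Q)\in\mathcal S\}$. By Lemma \ref{lem.mean},
\begin{equation}\label{eq.good2}
 \log|A_k|=a_k+O(\log r)\qquad\text{whenever }A_k\not\equiv0,
\end{equation}
also on at least three quarters of this disc.

Let $z$ satisfy \eqref{eq.good1} and \eqref{eq.good2}. The largest term of the
vanishing sum $\sum A_kf^{(k)}/f$ is at most $n$ times another term. Hence there
are $k<\tilde k$ with
\[
 a_k(z)+k\log\omega=a_{\tilde k}(z)+\tilde k\log\omega+O(\log r).
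\]
In other words, for some $H\in\mathcal H$,
\begin{equation}\label{eq.balance}
 |\varphi(r)-\Re H(z)|\le C\log r.
\end{equation}
So the sets defined by \eqref{eq.balance} cover at least half of the disc.

Suppose that $\deg H>d$. Then $H'=(1+o(1))H'(z_*)$ on the disc, and
$|H'(z_*)|\ge r^d/C$. On each chord parallel to $\overline{H'(z_*)}$, the
inequality \eqref{eq.balance} therefore holds on a set of length
$O(r^{-d}\log r)=o(\varrho)$. Such $H$ account for area $o(\varrho^2)$.
Consequently \eqref{eq.balance} holds at some point $z$ of the disc with
$\deg H\le d$. For this $H$ we have $H(z)-H(z_*)=o(1)$.
\end{proof}

The next lemma gives the second-order condition at a contact point. It allows
multiple characteristic roots.

\begin{lemma}\label{lem.second}
For every $K>0$ there is $N>0$, depending only on $K$ and the equation, with the
following property. Let $r$ be a large contact radius with
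$\varphi(r)\ge4N\log r$, and let $H\in\mathcal H$ satisfy \eqref{eq.first}.
Suppose that on $D(z_*,r^{-K})$,
\begin{equation}\label{eq.edge}
 \sum_{k=0}^n(B_k+\varepsilon_k)e^{-kH}f^{(k)}=0,\qquad
 |B_k|\le r^K,\quad|\varepsilon_k|\le r^{-N},
\end{equation}
and
\[
 \sum_{k=0}^nB_k(z)\eta^k=\beta(z)\eta^{m_0}\prod_{j=1}^l(\eta-\eta_j(z))^{m_j},
\]
where the $\eta_j$ are holomorphic and
\[
 |\beta|\ge r^{-K},\qquad r^{-K}\le|\eta_j|\le r^K,\qquad
 |\eta_i-\eta_j|\ge r^{-K}\quad(i\ne j).
\]
Then $l\ge1$, and for some $j$,
\begin{equation}\label{eq.second}
 \varphi'(r)\ge\Bigl|H'(z_*)+\frac{\eta_j'(z_*)}{\eta_j(z_*)}\Bigr|-\frac2r.
\end{equation}
\end{lemma}
\begin{proof}
We may assume that $K\ge C_1+2$. Put $y_j=e^H\eta_j$ and $\tau=r^{-K_1}$.
By Cauchy's estimates, we can choose $K_1>K$, depending only on $K$ and the
equation, such that on $D(z_*,\tau)$,
\[
 |H'|\le1/\tau,\qquad |y_j'|+|y_j''|\le|y_j|/\tau,\qquad
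 |y_i-y_j|\ge\tau|y_j|\quad(i\ne j).
\]
We also arrange that $\tau\le1/(2\varphi'(r))$, and that the second and third
derivatives of $W$ have norm at most $\omega/\tau$ on this disc.

\medskip
\noindent\textit{Step 1: a touching gradient is close to a root.}
Let $z\in D(z_*,\tau/2)$. Let $U$ be real and $C^2$ on $D(z,\tau^6)$, with
Hessian of norm at most $\omega\tau^{-6}$. Suppose that $\log|f|-U$ attains its
maximum over this disc at $z$, and that $w=2\partial U(z)$ satisfies
$\omega/2\le|w|\le2\omega$. We claim that, if $N$ is large enough,
\begin{equation}\label{eq.near}
 |w-y_j(z)|\le\omega\tau^{20}\qquad\text{for some }j.
\end{equation}
Since $\omega\ge r^{4N-1}$, Lemma \ref{lem.touch} with
$\varrho=(\tau^6/\omega)^{1/2}$ gives $f^{(k)}(z)/f(z)=w^k(1+O(r^{-N}))$.
By \eqref{eq.first}, the number $\eta=we^{-H(z)}$ satisfies
$r^{-K}\le|\eta|\le r^K$. Substitution in \eqref{eq.edge} yields
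$\sum B_k(z)\eta^k=O(r^{(n+1)K-N})$, and hence
\[
 \prod_{j=1}^l|\eta-\eta_j(z)|^{m_j}=O(r^{2(n+1)K-N}).
\]
For large $N$ this forces $l\ge1$ and \eqref{eq.near}.

\medskip
\noindent\textit{Step 2: a second test function.}
Step 1 with $z=z_*$ and $U=W$ gives $y=y_j$ with
$|w_*-y(z_*)|\le\omega\tau^{20}$. Suppose that \eqref{eq.second} fails for this
$j$. Then $|y'(z_*)|\ge\omega(\varphi'(r)+\tau)$. Put
\[
 Y(z)=\Re\int_{z_*}^zy,\qquad G=W-W(z_*)-Y,\qquad v=\log|f/f(z_*)|-Y.
\]
On $D(z_*,\tau)$ we have $v\le G$, and the second and third derivatives of $G$
are $O(\omega/\tau)$. Also $v(z_*)=G(z_*)=0$ and
$|\nabla G(z_*)|\le\omega\tau^{20}$.

Choose a unit vector $u$ with $y'(z_*)u^2=|y'(z_*)|$. The second derivative of
$G$ at $z_*$ in the direction $u$ is at most
$\omega\varphi'(r)-|y'(z_*)|\le-\omega\tau$. At $z_1=z_*+\tau^7u$, Taylor's
formula gives $G(z_1)\le-\frac12\omega\tau^{15}+O(\omega\tau^{20})$.
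Since $|\nabla G|=O(\omega\tau^6)$ on $D(z_*,2\tau^7)$, we obtain
\[
 G\le-\tfrac13\omega\tau^{15}\ \text{ on }D(z_1,\tau^{10}),\qquad
 G=O(\omega\tau^9)\ \text{ on }D(z_1,\tau^5).
\]

Let $\psi(z)=\frac14\omega\tau^{-13}|z-z_1|^4$. At $z_*$, the function $v-\psi$
equals $-\frac14\omega\tau^{15}$. It is smaller than this on
$D(z_1,\tau^{10})$. It is also smaller on $\tau^5/2\le|z-z_1|\le\tau^5$, where
$\psi\ge\omega\tau^7/64$. So its maximum over $D(z_1,\tau^5)$ is attained at a
point $z_2$ with $\tau^{10}\le|z_2-z_1|\le\tau^5/2$. At this point
\[
 \omega\tau^{17}\le|2\partial\psi(z_2)|\le\omega\tau^2,\qquad
 |y(z_2)|=(1+o(1))\omega.
\]
The Hessian of $U=Y+\psi$ is $O(\omega\tau^{-3})$ on $D(z_1,\tau^5)$, so Step 1
applies at $z_2$ with $w=y(z_2)+2\partial\psi(z_2)$. But
$|w-y_j(z_2)|\ge\omega\tau^{17}$, while $|w-y_i(z_2)|\ge\omega\tau/2$ for
$i\ne j$. This contradicts \eqref{eq.near}.
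\end{proof}

Now fix $d\ge1$ with $\mathcal C_d\ne\emptyset$. Insert one arbitrary point
between each two consecutive elements of $\mathcal C_d\cup\{0\}$, and denote the
enlarged list by
\begin{equation}\label{eq.list}
 0=c_0<c_1<\cdots<c_J=\max\mathcal C_d.
\end{equation}

\begin{lemma}\label{lem.band}
There are constants $\Gamma,T_0>0$ and a set $Z\subset\C$ with $O(r)$ points in
$|z|\le r$, empty if $d=1$, such that the following holds. Let $0\le i<J$ and
$\varphi_0(r)=c_{i+1}r^d-\Gamma E_d(r)$. No large contact radius $r$ for
$\varphi=\varphi_0+\gamma$ satisfies both
\begin{equation}\label{eq.band}
 c_ir^d+\Gamma E_d(r)\le\varphi(r)\le c_{i+1}r^d-\Gamma E_d(r)
\end{equation}
and
\begin{equation}\label{eq.avoid}
 \bigl|r-|\zeta|\bigr|\ge T_0r^{1-d}\qquad\text{for all }\zeta\in Z.
\end{equation}
\end{lemma}
\begin{proof}
The set $Z$, the constant $T_0$ and a further constant $\Lambda_1$ will be
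chosen independently of $\Gamma$, which is chosen last. Suppose that such an $r$
exists. Take $H$ from Lemma \ref{lem.first}, and let $\alpha$ be its coefficient
of $z^d$. Then
\begin{equation}\label{eq.lead}
 \varphi(r)=\Re(\alpha z_*^d)+O(E_d(r)).
\end{equation}
For large $\Gamma$, this and \eqref{eq.band} give $|\alpha|>c_i$. Thus
$|\alpha|\in\mathcal C_d$ and $|\alpha|\ge c_{i+1}$.

Let $\theta_0\in\Theta$ be nearest to $\arg z_*$, and put $\kappa=\kappa(z_*)$
and $c'=\Re(\alpha e^{id\theta_0})$. By \eqref{eq.lead},
\begin{equation}\label{eq.cprime}
 \varphi(r)=c'r^d+O\bigl(\kappa r^{d-1}+E_d(r)\bigr).
\end{equation}
Since $c'\notin(c_i,c_{i+1})$, it follows from \eqref{eq.band} that
\begin{equation}\label{eq.far}
 \kappa r^{d-1}\ge(\Gamma/C-1)E_d(r).
\end{equation}
Among the polynomials $Q+kH$ with $(k,Q)\in\mathcal S$, let $Q_*$ have the
largest real part at $z_*$. Put $R_{k,Q}=Q+kH-Q_*$. Then
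$R_{k,Q}\in\mathcal R\cup\{0\}$ and $\Re R_{k,Q}(z_*)\le0$, and the equation
reads
\begin{equation}\label{eq.shifted}
 \sum_{(k,Q)\in\mathcal S}P_{k,Q}\,e^{R_{k,Q}}\,e^{-kH}f^{(k)}=0.
\end{equation}

\medskip
\noindent\textit{Case 1: $\kappa\ge\Lambda_1\log r$.}
If $d=1$ and $\Gamma$ is large, this is the only case, by \eqref{eq.far}.
In \eqref{eq.shifted}, collect the terms with $R_{k,Q}=0$ into $B_k$ and the
others into $\varepsilon_k$. Then $\sum B_k(z)\eta^k$ is one of finitely many
nonzero polynomials in $z$ and $\eta$. Its distinct nonzero roots $\eta_j$ have
Puiseux expansions at infinity. So they satisfy the hypotheses of Lemma
\ref{lem.second} with $K$ depending only on the equation, and
$\eta_j'/\eta_j=O(1/r)$.

Take the corresponding $N$. By \eqref{eq.kappa}, we can fix $\Lambda_1$ so that
$|\varepsilon_k|\le r^{-N}$ on $D(z_*,1)$. For $\Gamma\ge4N$, Lemma
\ref{lem.second} gives
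\[
 \varphi'(r)\ge|H'(z_*)|-C/r\ge dc_{i+1}r^{d-1}-CE_d'(r).
\]
This is impossible for $\Gamma>C$, since
$\varphi'(r)=dc_{i+1}r^{d-1}-\Gamma E_d'(r)$.

\medskip
\noindent\textit{Case 2: $d\ge2$ and $\kappa<\Lambda_1\log r$.}
We first show that
\begin{equation}\label{eq.room}
 |\alpha|>c_{i+1}.
\end{equation}
There are only finitely many possible values of $c'$. So for large $r$,
\eqref{eq.cprime} and \eqref{eq.band} give $c'\in[c_i,c_{i+1}]$. Suppose that
$|\alpha|=c_{i+1}$. Then $c_i$ is an inserted point, whereas $c'$ is not.
Hence $c'=c_{i+1}=|\alpha|$, and
\[
 \Re(\alpha z_*^d)=c_{i+1}r^d\cos(d\kappa/r)=c_{i+1}r^d+o(r^{d-1}).
\]
For large $\Gamma$ this contradicts \eqref{eq.lead} and \eqref{eq.band}. Thus
\eqref{eq.room} holds.

Let $\mathcal E$ be the integral domain of exponential sums
$\sum P_\mu(z)e^{\mu z}$ in which every $\mu$ satisfies
$\Re(\mu e^{i\theta_0})=0$. In \eqref{eq.shifted}, collect the terms with
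$e^{R_{k,Q}}\in\mathcal E$ into $B_k$ and the others into $\varepsilon_k$.
For each of the others, $\Re R_{k,Q}\le-r/C$ on $D(z_*,1)$. If $R_{k,Q}$ is
linear, this holds because $\arg z_*-\theta_0=o(1)$. If it has higher degree,
it follows from \eqref{eq.kappa}, since $\kappa\ge\Gamma/C-1$ by
\eqref{eq.far}. Thus the $\varepsilon_k$ are smaller than every power of $r$.

Put $\Phi=\sum B_k\eta^k\in\mathcal E[\eta]$; this polynomial is nonzero.
Remove from it the highest power of $\eta$ that divides it, take the square-free
part over the quotient field of $\mathcal E$, and clear denominators. Call the
result $\Phi_0$. The triple $(H,Q_*,\theta_0)$ has finitely many possible
values. Let $\mathcal B$ consist of the nonzero coefficients of all the
corresponding $\Phi$ and $\Phi_0$, and of the discriminants of those $\Phi_0$
that have degree at least two. These are finitely many nonzero exponential sums.
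We let $Z$ be the union of their zero sets.

Put $\Delta=T_0r^{1-d}$. By \eqref{eq.avoid}, $\dist(z_*,Z)\ge\Delta$.
Let $B\in\mathcal B$ belong to the present triple. Its exponents have real part
$O(\Lambda_1\log r)$ on $D(z_*,2)$. Lemmas \ref{lem.mean} and \ref{lem.sum}
therefore give
\[
 r^{-K}\le|B|\le r^K,\qquad|B'/B|\le C/\Delta\qquad\text{on }D(z_*,\Delta/2),
\]
where $K$ may depend on $\Lambda_1$, and $C$ depends only on the equation.
Hence the roots $\eta_j$ of $\Phi_0$ are holomorphic on this disc. Their moduli
and mutual distances lie between two fixed powers of $r$. Since also
$\varphi(r)\ge\Gamma r$, Lemma \ref{lem.second} applies, with a larger $K$.

It remains to bound $\eta_j'/\eta_j$. Each $\log|B|$ varies by $O(1)$ on
$D(z_*,\Delta/2)$. At every point, the largest term of $\Phi_0(z,\eta_j(z))=0$
is at most $n$ times another term. So on this disc $\log|\eta_j|$ stays within
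$O(1)$ of a finite set of bounded cardinality. By connectedness, this harmonic
function has bounded oscillation, and so
$|\eta_j'(z_*)/\eta_j(z_*)|\le C/\Delta$. Now \eqref{eq.second} gives
\[
 dc_{i+1}r^{d-1}\ge\varphi'(r)\ge\bigl(d|\alpha|-C/T_0-o(1)\bigr)r^{d-1}.
\]
As $|\alpha|$ and $c_{i+1}$ belong to the finite list \eqref{eq.list}, this
contradicts \eqref{eq.room} when $T_0$ is large enough.
\end{proof}

\subsection{Proof of Theorem \ref{thm.infinite}}

\noindent\textit{Step 1: an initial bound.}
On a ray with direction outside $\Theta$, one term of $A_n$ dominates, so
$\log|A_n|\ge-Cr^s$ far out. By the minimum modulus theorem
\cite[Chapter I, Theorem 11]{Levin}, the same bound holds on some circle
$|z|=r\in[R,2R]$ for every large $R$. Apply Gronwall's inequality to
$(f,\ldots,f^{(n-1)})$ along the ray and then around the circle. This gives
$\log M(R,f)\le\exp(CR^s)$. Since
$\nu(r)\log2\le\log M(2r,f)-\log M(r,f)$, we obtain $L(r)=O(r^s)$.

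\medskip
\noindent\textit{Step 2: the exponent.}
Put $c_d^*=\max(\mathcal C_d\cup\{0\})$ for $d\ge1$, and $c_0^*=0$. We claim
that for each $d\in\{0,\ldots,s\}$, one of the estimates
\begin{equation}\label{eq.alt}
 L(r)\le c_d^*r^d+O(E_d(r)),\qquad L(r)\ge r^{d+1/2}-O(1)
\end{equation}
holds for all large $r$. Suppose that the first fails. Fix a large constant $K$,
and then a large $a$ with $L(a)\ge c_d^*a^d+KE_d(a)+1$. Let
$\varphi(r)=r^{d+1/2}+\gamma$, where $\gamma$ is chosen so that
$\varphi(a)=c_d^*a^d+KE_d(a)$. Comparing derivatives gives
$\varphi(r)\ge c_d^*r^d+KE_d(r)$ for $r\ge a$.

At a contact radius, Lemma \ref{lem.first} would give
$\varphi(r)\le c_d^*r^d+CE_d(r)$. So for large $K$ there is no contact radius in
$(a,\infty)$. By Lemma \ref{lem.cross}, $L(b)>\varphi(b)-1$ for all $b>a$, which
proves the claim.

By Step 1, the first estimate in \eqref{eq.alt} holds for $d=s$. Let $d$ be the
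least index for which it holds. If $d=0$, then $L(r)=O(\log r)$ and $f$ has
finite order. Hence $d\ge1$, and the second estimate for $d-1$ shows that $L$ is
not $O(E_d)$. In particular, $\mathcal C_d\ne\emptyset$.

\medskip
\noindent\textit{Step 3: the constant.}
In the list \eqref{eq.list}, let $c_{i+1}$ be the least number such that
\begin{equation}\label{eq.upper}
 L(r)\le c_{i+1}r^d+O(E_d(r)).
\end{equation}
By Step 2 it exists, and $i\ge0$. Take $\Gamma,T_0,Z$ and $\varphi_0$ from Lemma
\ref{lem.band}. For $\zeta\in Z$ with $|\zeta|\ge1$, let $I_\zeta$ be the closed
interval with centre $|\zeta|$ and radius $2T_0|\zeta|^{1-d}$. Every large $r$
outside these intervals satisfies \eqref{eq.avoid}. Far out, $\varphi_0$
increases by at most a constant $C_2$ on each $I_\zeta$. Let $n_Z(t)$ count the
intervals that meet $[1,t]$. Since $n_Z(t)=O(t)$, and $n_Z=0$ when $d=1$, there
is $C_3$ with
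\[
 2+(C_2+2)n_Z(t)\le C_3E_d(t),\qquad t\ge1.
\]

Put $\Gamma'=\Gamma+C_3+1$. By the minimality of $c_{i+1}$, we can choose a
large $a$ with $L(a)\ge c_ia^d+\Gamma'E_d(a)$. Define $\gamma_0$ by
$\varphi_0(a)+\gamma_0=c_ia^d+\Gamma'E_d(a)$. As $a$ is large, $\gamma_0\le0$
and
\begin{equation}\label{eq.above}
 \varphi_0(r)+\gamma_0\ge c_ir^d+\Gamma'E_d(r),\qquad r\ge a.
\end{equation}
We claim that
\begin{equation}\label{eq.lower}
 L(t)-\varphi_0(t)\ge\gamma_0-C_3E_d(t),\qquad t\ge a.
\end{equation}

Divide $[a,t]$ into consecutive intervals of two kinds: at most $n_Z(t)$ that
each lie in one $I_\zeta$, and at most $n_Z(t)+1$ whose interiors meet no
$I_\zeta$. We start from the bound $L(a)-\varphi_0(a)\ge\gamma_0$ and proceed
from left to right. Across an interval of the first kind, the lower bound drops
by at most $C_2$, because $L$ is nondecreasing.

Let $[a_1,b_1]$ be of the second kind, and suppose that we have shown
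$L(a_1)-\varphi_0(a_1)\ge\gamma_1$ with
$\gamma_0-C_3E_d(a_1)\le\gamma_1\le\gamma_0$. By \eqref{eq.above}, the function
$\varphi=\varphi_0+\gamma_1-1$ satisfies \eqref{eq.band} on $[a_1,b_1]$.
By Lemma \ref{lem.band}, it has no contact radius in $(a_1,b_1)$. Lemma
\ref{lem.cross} then gives $L(b_1)-\varphi_0(b_1)>\gamma_1-2$. The total drop up
to any division point $t'$ is thus at most
$2+(C_2+2)n_Z(t')\le C_3E_d(t')$. This completes the induction and proves
\eqref{eq.lower}.

By \eqref{eq.upper} and \eqref{eq.lower}, $L(r)=cr^d+O(E_d(r))$ with
$c=c_{i+1}>0$. The limit $c$ of $L(r)/r^d$ does not depend on the points
inserted in \eqref{eq.list}, and these were arbitrary. Therefore
$c\in\mathcal C_d$. Finally, for large $r$,
\[
 \frac{\nu(r-1)}r\le\log M(r,f)\le\nu(r)\log r+O(1)
\]
and
\[
 T(r,f)\le\log M(r,f)\le(2r+1)T(r+1,f).
\]
These inequalities transfer the formula for $L$ to $\log\log M(r,f)$ and
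$\log T(r,f)$. \qed

\subsection{Proof of Theorem \ref{thm.finite}}

Let $f$ have finite order $\rho$, and fix $S$. Constants may now depend on $f$.
We write $r=|z|$.

\medskip
\noindent\textit{Step 1: a pointwise reduction of the order.}
By \eqref{eq.kappa}, one exponent $Q$ dominates all the others in $S_\Lambda$
when $\Lambda$ is large. Let $m$ be the order of its coefficient equation.
Dividing by $P_{m,Q}e^Q$ gives
\begin{equation}\label{eq.reduced}
 f^{(m)}+\sum_{k<m}b_kf^{(k)}=\sum_{k=0}^n\varepsilon_kf^{(k)},
\end{equation}
with rational $b_k$. Given $N$, we have $|\varepsilon_k|\le r^{-N}$ on $D(z,1)$
for all $z\in S_\Lambda$, provided that $\Lambda$ is large. Fix $K\ge\rho+4$
with $b_k=O(r^{K-1})$, take $N>2nK$, and put $\delta=r^{-K}$.

For $z\in S_\Lambda$, let $U(\zeta)=|\zeta-z|^2/\delta^2$. Let $\zeta_*$
maximize $\log|f|-U$ on $D(z,1)$, and put $t=|\zeta_*-z|$. On this disc,
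$\log|f|\le r^{\rho+1}$. By Jensen's formula, the area integral of $|\log|f||$
over $D(0,2r)$ is $O(r^{\rho+3})$. So $\log|f|\ge-Cr^{\rho+3}$ at some point of
$D(z,1/4)$. Comparison with that point gives
$t^2\le1/16+C\delta^2r^{\rho+3}$, and hence $t\le1/2$.

Suppose that $t\ge C_4\delta$, where $C_4$ is a large constant depending on $n$.
Lemma \ref{lem.touch}, with $\varrho=\delta$ and $|w|=2t/\delta^2$, gives
\[
 \tfrac12|w|^k\le|f^{(k)}(\zeta_*)/f(\zeta_*)|\le2|w|^k,\qquad
 r^K\le|w|\le r^{2K}.
\]
Then $f^{(m)}$ exceeds the sum of all the other terms of \eqref{eq.reduced} at
$\zeta_*$, which is impossible. Thus $t<C_4\delta$.

Put $\mu=|f(\zeta_*)|>0$. Then $|f|\le\mu e^U\le C\mu$ on $D(z,2C_4\delta)$.
On $D(z,C_4\delta)$, Cauchy's estimates give $|f^{(k)}|\le C\mu\delta^{-k}$ for
$k\le n$, and then \eqref{eq.reduced} gives $f^{(m)}=o(\mu\delta^{-m})$.
By Taylor's formula at $z$,
\[
 \mu\le C\sum_{k<m}\delta^k|f^{(k)}(z)|+o(\mu).
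\]
Hence $m\ge1$, the vector $\mathbf x=(f,\ldots,f^{(m-1)})^{\mathsf T}$ does not
vanish in $S_\Lambda$, and
\[
 |f^{(k)}(z)|\le Cr^{nK}\|\mathbf x(z)\|,\qquad k\le n,\quad z\in S_\Lambda.
\]

Let $\mathsf Te^{\mathsf Q}$ be the fundamental matrix of Lemma \ref{lem.wasow}
for this coefficient equation, on a sector $S'$ containing $S$ and its boundary
rays in its interior. Let $q_1,\ldots,q_l$ be the distinct diagonal entries of
$\mathsf Q$, numbered so that $\Re(q_i-q_j)\to+\infty$ along the rays of $S$
when $i<j$. Split $\xi=\mathsf T^{-1}\mathbf x$ into the corresponding blocks
$\xi_i$. Use the Euclidean norm on each block, and put
$\|\xi\|=\max_i\|\xi_i\|$. Since $K$ does not depend on $N$, we have proved that
for every $N\ge2$ and all sufficiently large $\Lambda$,
\begin{equation}\label{eq.system}
 \xi_i'=q_i'\xi_i+O(r^{-N}\|\xi\|)\qquad\text{in }S_\Lambda.
\end{equation}

\medskip
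\noindent\textit{Step 2: one block dominates.}
Call a path in $S_\Lambda$, traversed with increasing $r$, \emph{admissible} if
it is radial or lies on one of the curves
\[
 \theta=\theta_1+\Lambda'r^{-1/p}\log r,\qquad
 \theta=\theta_2-\Lambda'r^{-1/p}\log r,\qquad\Lambda'\ge\Lambda.
\]
We claim that, for large $\Lambda$, on every admissible path
\begin{equation}\label{eq.monotone}
 r\frac d{dr}\Re(q_i-q_j)\ge1,\qquad i<j.
\end{equation}
Let $\alpha z^\lambda$ be the leading term of $q_i-q_j$, so that
$\lambda\ge1/p$. We can choose $\chi=\arg\alpha+\lambda\theta$ in
$(-\pi/2,\pi/2)$ throughout $S$. With $\dot\theta=r\,d\theta/dr$, the left side
of \eqref{eq.monotone} equals
\[
 \lambda|\alpha|r^\lambda(\cos\chi-\dot\theta\sin\chi)+O(r^{\lambda-1/p}).
\]
In $S_\Lambda$ we have $\cos\chi\ge C^{-1}\Lambda r^{-1/p}\log r$. It therefore
suffices to show that the bracket is at least $(p/\log r)\cos\chi$. This is
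clear if $\dot\theta\sin\chi\le0$.

On a curve of the first kind,
$\dot\theta=-(\theta-\theta_1)(1/p-1/\log r)$, and only $\chi<0$ remains.
Then $x=\chi+\pi/2$ lies in $(0,\pi/2)$, and $x\ge(\theta-\theta_1)/p$. Thus
$|\dot\theta|\le(1-p/\log r)\tan x$, and the bracket is
$\sin x-|\dot\theta|\cos x\ge(p/\log r)\cos\chi$. The second kind of curve is
symmetric, so \eqref{eq.monotone} holds.

Let $j(z)$ be the least $i$ with $\|\xi_i(z)\|=\|\xi(z)\|$. This index cannot
increase along an admissible path. Indeed, fix $j<l$, and consider a point where
\[
 \max_{i\le j}\log\|\xi_i\|-\max_{i>j}\log\|\xi_i\|
\]
vanishes. By \eqref{eq.system} and \eqref{eq.monotone}, its right derivative
along the path is at least $1/r-O(r^{-N})>0$. So this difference cannot become
negative once it is nonnegative.

Choose $z_0\in S_\Lambda$ at which $j(z)$ takes its least value $j$. Two
admissible curves start at $z_0$, one of each kind. Let $\Lambda''$ be the
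larger of their parameters $\Lambda'$. Every sufficiently distant point of
$S_{\Lambda''}$ is reached from $z_0$ by following one of these curves and then
a ray. Hence $\|\xi\|=\|\xi_j\|$ throughout $S_{\Lambda''}$.

\medskip
\noindent\textit{Step 3: comparison with the coefficient equation.}
Put $q=q_j$ and $u_i=e^{-q}\xi_i$. In $S_{\Lambda''}$ we have
$u_j'=O(r^{-N}\|u_j\|)$. Integration along the bisector and along circular arcs
shows that $\log\|u_j\|$ is bounded, and that $u_j=\mathbf c+O(r^{1-N})$ with
$\mathbf c\ne0$. In particular, all $u_i$ are bounded.

For $i\ne j$ we have $u_i'=(q_i-q)'u_i+O(r^{-N})$. From a point
$z\in S_{2\Lambda''}$, draw the segment of length
$\frac14\Lambda''r^{1-1/p}\log r$ in the direction of the gradient of
$\Re(q_i-q)$. It lies in $S_{\Lambda''}$. Along it, $\Re(q_i-q)$ is increasing,
and its total increase is at least $C^{-1}\Lambda''\log r$. Integrating back
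from the far end gives $u_i(z)=O(r^{-\Lambda''/C}+r^{1-N})$.

Extend $\mathbf c$ by zeros in the other blocks. Neither $q$ nor $\mathbf c$
depends on $N$, because both are determined by $\xi$ on the bisector. Let $F$ be
the first entry of $\mathsf T\mathbf c$. Since $\mathsf T$ is polynomially
bounded, for every $N$ there is $\Lambda$ such that
\begin{equation}\label{eq.compare}
 f=e^q\bigl(F+O(r^{-N})\bigr)\qquad\text{in }S_\Lambda.
\end{equation}

\medskip
\noindent\textit{Step 4: proof of (i) and (ii).}
The function $e^qF$ solves the coefficient equation, and its vector of
derivatives is $e^q\mathsf T\mathbf c$. By Lemma \ref{lem.wasow}, $F$ has in
$S'$ an asymptotic expansion in terms $z^b(\log z)^k$, with $b$ complex and $k$
bounded. This expansion is not zero. Otherwise $F$, its derivatives and hence
$\mathsf T\mathbf c$ would decay faster than every power of $r$, contrary to the
bound for $\mathsf T^{-1}$. Retaining the terms with the largest $\Re b$, and
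among them the largest $k$, we obtain
\[
 F(z)=z^a(\log z)^k\Bigl(\sum_\iota\beta_\iota z^{i\gamma_\iota}+o(1)\Bigr).
\]
Here $a$ is real, the finite sum is nonempty, the $\beta_\iota$ are nonzero, and
the $\gamma_\iota$ are distinct real numbers.

Put $F_R(\zeta)=F(R\zeta)/(R^a\log^kR)$. Every sequence $R\to\infty$ has a
subsequence along which $F_R$ converges locally uniformly in $S'$ to a function
that is not identically zero. Fix compact neighbourhoods
$\mathcal K\subset\operatorname{int}\mathcal K'$ of
$\overline S\cap\{1\le|\zeta|\le2\}$ in $S'$. By Hurwitz's theorem and this
compactness, for all large $R$ the function $F_R$ has a bounded number of zeros
$\zeta_\iota$ in $\mathcal K'$, and
$|F_R(\zeta)|\ge C^{-1}\prod|\zeta-\zeta_\iota|$ on $\mathcal K$.
Thus, for a fixed $K'$, we have $R^{-K'}\le|F|\le R^{K'}$ on $R\mathcal K$
outside the open unit discs about the points $R\zeta_\iota$.

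Take $N>K'$ in \eqref{eq.compare}, and let $R$ run through the powers of $2$.
This gives (i) with $q_S=q$. Each component of the union of these discs has
bounded diameter. If it meets $S_{2\Lambda}\cap\{R\le|z|\le2R\}$, it lies in
$S_\Lambda\cap R\mathcal K$. By Rouch\'e's theorem, $f$ and $F$ have equally
many zeros in it. So $f$ has a bounded number of zeros in
$S_{2\Lambda}\cap\{R\le|z|\le2R\}$, and (ii) follows after doubling $\Lambda$.

\medskip
\noindent\textit{Step 5: order, type and the error term.}
The first part of this step is the argument of \cite[Lemma 2.6]{Li}.
Let $\sigma$ be the largest degree in $z$ of the functions $q_S$. By
\eqref{eq.compare}, $\log|f|\le O(r^\sigma+\log r)$ uniformly outside any
angular neighbourhoods of the rays of $\Theta'$. Since $f$ has finite order, the
Phragm\'en--Lindel\"of principle extends this bound to the whole plane. As $f$
is transcendental, $\sigma\ge1/p$.

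By (i), for $\theta\notin\Theta'$ the quotient
$r^{-\sigma}\log|f(re^{i\theta})|$ tends to $\Re(\alpha_Se^{i\sigma\theta})$
outside a set of density zero, where $\alpha_S$ is the coefficient of $z^\sigma$
in $q_S$. By \eqref{eq.compare}, this is also its upper limit. Some $\alpha_S$
is nonzero, whereas a function of minimal type has indicator zero. Hence
$\rho=\sigma$ is rational, the type is finite and nonzero, and
$h_f(\theta)=\Re(\alpha_Se^{i\rho\theta})$ in $S$. Lemma \ref{lem.levin} gives
\textit{c.r.g.}

On the circle $|z|=r$, statement (i) gives
$\log|f|=h_f(\theta)r^\rho+O(r^{\rho-1/p}+\log r)$ outside a set of angles of
measure $O(r^{-1/p}\log r)$. By Lemma \ref{lem.EF}, applied to $f$ and $1/f$,
that set contributes $O(r^{\rho-1/p}\log^2r)$ to the integral in \eqref{eq.L1}.
This proves \eqref{eq.L1}. \qed

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{cor.subnormal}]
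If $f$ has infinite order, Theorem \ref{thm.infinite} gives
$\ell\in\mathcal C_1$ when $d=1$, and $\ell=\infty$ when $d\ge2$. Otherwise
Theorem \ref{thm.finite} applies. For coefficients in $\C[z,e^z,e^{-z}]$, each
slope is $jz/k$ with integers $j$ and $1\le k\le n$, and
$\Theta\subset\{\pm\pi/2\}$. So every element of $\mathcal C_1$ is at least
$1/n$. The equation $f^{(n)}=e^zf$ has $\mathcal C_1=\{1/n\}$, and its solution
$\sum_{j\ge0}e^{jz}/(j!)^n$ has infinite order. For this solution $\ell=1/n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.zeros}]
The product satisfies $g'''+4Ag'+2A'g=0$. If it has infinite order, Theorem
\ref{thm.infinite} gives $\log T(r,g)=cr^d+O(E_d(r))$. Bank and Laine \cite{BL}
proved that
\[
 T(r,g)=O\bigl(N(r,1/g)+T(r,A)+\log r\bigr)
\]
outside a set of finite linear measure. Here $T(r,A)$ grows at most
polynomially, and $[r-1,r]$ contains a nonexceptional radius for every large
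$r$. As $N(r,1/g)$ is increasing and at most $T(r,g)+O(1)$, the formula follows.
\end{proof}

\section{Extensions and open questions}\label{sec.final}

Since $A_n$ is arbitrary, Theorem \ref{thm.intro} covers two further situations.
If the right side of \eqref{eq.main} is replaced by an exponential polynomial
$G\not\equiv0$, applying $G\,d/dz-G'$ gives a homogeneous equation of the same
kind. If $\mathbf x'=\mathsf A\mathbf x$ is an $n$-dimensional system with
exponential polynomial entries, then a component of $\mathbf x$ and its first
$n$ derivatives are linearly dependent over the ring of exponential polynomials.
In both cases, every transcendental entire solution or component satisfies (a)
or (b).

Two questions are not settled here. First, we do not know whether
$\log\log M(r,f)$ always equals a real polynomial in $r$ up to $O(\log r)$.
Theorem \ref{thm.intro} proves this when the hyper-order is at most one, and in
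particular for all equations with exponential sum coefficients. For $d\ge2$ it
determines only the leading term.

Second, one may ask whether a finite order solution must itself satisfy a linear
equation with polynomial coefficients. For general $A_n$ the answer is no.
The function $\exp\int_0^z\pi t^2\cot\pi t\,dt$ is entire, has order three, and
solves $f'\sin\pi z=\pi z^2f\cos\pi z$. It has a zero of multiplicity $k^2$ at
each integer $k\ne0$, which is impossible for a solution of an equation with
polynomial coefficients. We do not know the answer when $A_n=1$.

\end{document}
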